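\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Exact Asymptotics of the Cost Reduction from Proactive Content Download}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A service provider can lower a convex delivery cost by sending its users, one slot early, parts of the items they are likely to request. Tadrous, Eryilmaz and El Gamal bounded the order of the resulting cost reduction in a network of $N$ users, under conditions on the number and strength of the so-called active users. We determine the reduction asymptotically, without those conditions.

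For every convex cost and every demand profile, a concave program with two variables per slot gives the optimal reduction to within the peak marginal cost of one item. For regular costs, which include polynomials and exponentials, a concave program with one variable per slot gives it to within a factor $1+o(1)$, and a water-filling policy attains it. This second law is uniform over all profiles whose mean load is linear in $N$, however small the reduction is. Its growth range is sharp: it covers costs of load $v$ as steep as $\exp(v\log^\alpha v)$ for $\alpha<1$, and it fails at $\alpha=1$.
\end{abstract}

\section{Introduction}

Data traffic is uneven over the day, and much of it is predictable. A provider with a convex cost $C$ therefore gains by moving traffic from a busy slot to the preceding one, although data sent early and never requested are wasted. Proactive service was proposed in \cite{TEG13}. Its tradeoff under uncertain demand was formulated by Tadrous, Eryilmaz and El Gamal in \cite{TEG}, which is the work closest to ours.

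The main result there \cite[Thm.~2]{TEG} concerns the optimal cost reduction $\Delta C(N)$. A user is called active if a small early download to that user lowers the cost. Suppose that the number of active users scales as $h(N)\to\infty$ and that a further condition on marginal costs holds \cite[eq.~(14)]{TEG}. Then $\Delta C(N)$ is bounded above on the scale $h(N)C'(\hat\gamma N)$ and below on the scale $h(N)C'(\check\gamma N)$, for some constants $\hat\gamma,\check\gamma$. A companion result \cite[Thm.~3]{TEG} treats boundedly many active users. The two sides are not matched in their constants, and for exponential costs they are not matched in order.

Later work has taken other directions. Tadrous and Eryilmaz \cite{TE} and Muppirisetty et al.\ \cite{MTEW} give policies that become optimal as the prediction \emph{window} grows. Youssef et al.\ \cite{YTHN} study caching jointly with recommendations. In stochastic load balancing, deterministic surrogates approximate the \emph{total} cost within constant factors \cite{GKNS,Mol}, which does not control a reduction that is small compared with the total. We know of no earlier determination of $\Delta C(N)$ for large $N$.

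We use several known tools: Goldstein's form of the mean central limit theorem \cite{Gol}, the Arrow--Pratt index $C''/C'$ and certainty equivalents \cite{Pratt}, effective bandwidths \cite{Kelly}, and saddle-point tilting \cite{Dan}. One step in Appendix~\ref{app:large} is an inequality of the type known as entropic independence \cite{AJKPV}, which we prove directly. Our contributions are as follows.

$\bullet$ In Section~\ref{sec:all}, we determine $\Delta C(N)$ for every convex cost, every profile and every $N$, with an additive error $O(C'(\gamma N))$. The error does not carry the factor $h(N)$.

$\bullet$ In Section~\ref{sec:reg}, we prove our main result. For regular costs, $\Delta C(N)$ is asymptotic to the value of an explicit program built from the same quantities that define the active users. Nothing is assumed about those users.

$\bullet$ In Section~\ref{sec:asym}, we derive the leading constant for power costs, and a closed form for the order of the reduction under polynomial growth.

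$\bullet$ In Section~\ref{sec:ex}, we show that the number of active users does not determine the reduction. We also show that the main result cannot be extended to all smooth convex costs, and that its growth range is sharp.

\section{System Model}

We use the model of \cite{TEG}. There are $N$ users and $M$ items, of fixed sizes $S(m)\in[\check S,\hat S]$ with $\check S>0$. Put $\bar S=(M+1)\hat S$.

\textbf{Demand:} The statistics have period $T$, and slot indices are read modulo $T$. In slot $t$, user $n$ requests at most one item, independently of the other users. The indicator of a request for item $m$ is $\I_{n,t}(m)$, with mean $P_{n,t}(m)$. These probabilities form the \emph{profile}, which may depend on $N$ arbitrarily. Without proactive service the load is
\[
L_t=\sum_{n,m}S(m)\I_{n,t}(m).
\]

\textbf{Cost:} A load $v$ costs $C(v)$. The function $C$ is increasing, strictly convex and continuously differentiable on $[0,\infty)$.

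\section{Problem Formulation}

An \emph{allocation} $x$ fixes the amount $x_{n,t}(m)\in[0,S(m)]$ of item $m$ that user $n$ receives in slot $t-1$ for use in slot $t$. Define
\[
u_t=\sum_{n,m}x_{n,t}(m),\qquad X_t=\sum_{n,m}x_{n,t}(m)\I_{n,t}(m),\qquad Y_t=L_t-X_t+u_{t+1}.
\]
Thus $u_t$ is the volume sent ahead, $X_t$ is the part of it that is used, and $Y_t\in[0,\bar SN]$ is the resulting load. The cost reduction of \cite[Sec.~IV]{TEG} is
\begin{equation}
\Delta C(N)=\max_xG(x),\qquad G(x)=\frac1T\sum_t\E\big[C(L_t)-C(Y_t)\big].
\end{equation}

\begin{definition}[Prices and margins]
Let
\[
\lambda_t=\E C'(L_t),\qquad g_{n,t}(m)=\E[\I_{n,t}(m)C'(L_t)]-\lambda_{t-1}.
\]
We call $\lambda_t$ the \emph{price} of slot $t$ and $g_{n,t}(m)$ a \emph{margin}. The triple $(n,t,m)$ is \emph{active} if its margin is positive.
\end{definition}

This is the notion of activity in \cite{TEG}. The concave function $TG$ has gradient $g$ at $0$, which gives the upper bound of \cite[Lemma~2]{TEG}:
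\[
\Delta C(N)\le\Delta^{\rm up}:=\frac1T\sum_{n,t,m}S(m)\max\{g_{n,t}(m),0\}.
\]

\section{Proactive Data Download}

\subsection{Arbitrary Convex Costs}\label{sec:all}

Let $\bar C$ equal $C$ on $[0,\bar SN]$ and follow its endpoint tangents outside this interval. For a standard normal $\xi$, put $\Psi(\mu,\sigma)=\E\bar C(\mu+\sigma\xi)$. Let $\sigma_t(u,\bar u)$ be the least standard deviation of $L_t-X_t$ subject to $u_t=u$ and $\E X_t=\bar u$. Computing it is a convex quadratic problem whose objective is a sum over users. Define
\begin{equation}\label{eq:gauss}
\Delta^{\rm G}=\max_{(u_t,\bar u_t)_t}\frac1T\sum_t\Big[\Psi\big(\E L_t,\sigma_t(0,0)\big)-\Psi\big(\E L_t+u_{t+1}-\bar u_t,\sigma_t(u_t,\bar u_t)\big)\Big],
\end{equation}
where the pairs range over their feasible values. The functions $\sigma_t$ and $\Psi$ are convex, and $\Psi$ is nondecreasing in $\sigma\ge0$. Hence \eqref{eq:gauss} is a concave program in $2T$ variables.

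\begin{theorem}[Additive law]\label{th:add}
For every $C$, $N$, $T$ and every profile,
\[
|\Delta C(N)-\Delta^{\rm G}|\le\hat S\,C'(\bar SN).
\]
An allocation realizing the maximum in \eqref{eq:gauss} has $G(x)\ge\Delta C(N)-\hat SC'(\bar SN)$.
\end{theorem}

\begin{proof}
We use \cite[Thm.~1.1]{Gol} in its Lipschitz form. If $\xi_1,\dots,\xi_N$ are independent and centered, with total variance $\sigma^2>0$, and $\varphi$ is $1$-Lipschitz, then
\[
\Big|\E\varphi\Big(\sum_n\xi_n\Big)-\E\varphi(\sigma\xi)\Big|\le\sigma^{-2}\sum_n\E|\xi_n|^3 .
\]
For the centered one-user terms of $Y_t$, the right side is at most $\hat S$. Subtracting a linear function makes $\bar C$ Lipschitz with constant $C'(\bar SN)/2$. So, for every allocation,
\[
\big|\E C(Y_t)-\Psi(\E Y_t,\sqrt{\Var Y_t})\big|\le\hat SC'(\bar SN)/2,
\]
which is trivial if $\Var Y_t=0$. Apply this to the minimizers of the true and the Gaussian costs, and to $x=0$.
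\end{proof}

\begin{remark}
Suppose that $C'(2v)=O(C'(v))$. Whenever the reduction has the order $h(N)C'(N)$ considered in \cite{TEG}, Theorem~\ref{th:add} gives its value with relative error $O(1/h(N))$. The theorem is not sharp enough for boundedly many active users or for exponential costs. The next subsection covers both.
\end{remark}

\subsection{Regular Costs}\label{sec:reg}

\begin{assumption}[Regular cost]\label{as:reg}
The cost is twice continuously differentiable on $[0,\infty)$. For large $v$, the function $a(v)=C''(v)/C'(v)$ is positive and continuously differentiable, and
\[
v\,a'(v)\to0,\qquad v\,a'(v)=O(a(v))\qquad(v\to\infty).
\]
\end{assumption}

Examples are $v^d$ for $d\ge2$, $(1+v)^d$ for $d>1$, $(1+v)\log(1+v)$, $v-\log(1+v)$ and $e^{\theta v}$. So are smooth costs that for large $v$ equal $\exp(v^\alpha)$ or $\exp(v\log^\alpha v)$, with $0<\alpha<1$.

Our only requirement on the demand is that, for a fixed $\ell>0$,
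\begin{equation}\label{eq:load}
\E L_t\ge\ell N\quad\text{for all }t.
\end{equation}
This is weaker than the standing assumption of \cite[Sec.~IV-C]{TEG} that each user makes a request with probability bounded away from zero.

For large $N$, define
\[
\pi_{n,t}(m)=\frac{\E[\I_{n,t}(m)C'(L_t)]}{\lambda_t},\quad y_t=\sum_{n,m}S(m)\pi_{n,t}(m),\quad\theta_t=a(y_t),\quad w_t=\frac{\lambda_t}{C'(y_t)}.
\]
The \emph{certainty equivalent} of the used volume $X_t$ is
\[
e_t(x)=-\frac1{\theta_t}\sum_n\log D_{n,t}(x),\qquad D_{n,t}(x)=1-\sum_m\pi_{n,t}(m)\big(1-e^{-\theta_tx_{n,t}(m)}\big).
\]
It is concave, and $0\le e_t\le y_t$ by Jensen's inequality. Put
\[
\tilde G(x)=\frac1T\sum_tw_t\big[C(y_t)-C(y_t+u_{t+1}-e_t(x))\big].
\]
Let $\hat e_t(u)$ be the maximum of $e_t$ subject to $u_t=u$. Then
\begin{equation}\label{eq:ce}
\tilde\Delta:=\max_x\tilde G(x)=\max_{u_0,\dots,u_{T-1}}\frac1T\sum_tw_t\big[C(y_t)-C(y_t+u_{t+1}-\hat e_t(u_t))\big]
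\end{equation}
is a concave program in $T$ variables. Its optimality conditions have a water-filling form, with one threshold $\tau_t$ per slot:
\[
\tilde x_{n,t}(m)=\min\Big\{S(m),\ \Big[\frac1{\theta_t}\log\frac{\pi_{n,t}(m)}{\tau_tD_{n,t}(\tilde x)}\Big]_+\Big\}.
\]

\begin{definition}[Policy B]
Given $\epsilon\in(0,1)$, Policy B is the allocation $(1-\epsilon)\tilde x$, where $\tilde x$ maximizes $\tilde G$.
\end{definition}

\begin{theorem}[Multiplicative law]\label{th:main}
Let $C$ be regular and let $\epsilon\in(0,1)$. There is $N_0$, depending only on $C$, the item sizes, $\ell$ and $\epsilon$, with the following property. For all $N\ge N_0$, all $T$, all profiles satisfying \eqref{eq:load} and all allocations $x$,
\begin{equation}\label{eq:main}
G((1-\epsilon)x)\ge(1-\epsilon)\tilde G(x),\qquad\tilde G((1-\epsilon)x)\ge(1-\epsilon)G(x).
\end{equation}
Consequently
\[
(1-\epsilon)\tilde\Delta\le\Delta C(N)\le\frac{\tilde\Delta}{1-\epsilon},
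\]
and Policy B achieves at least $(1-\epsilon)^2\Delta C(N)$.
\end{theorem}

\begin{proof}
See Appendices~\ref{app:prep}--\ref{app:large} for \eqref{eq:main}. The rest follows by maximizing over $x$.
\end{proof}

\begin{remark}
There is no additive error, so the law holds even when the margins are exponentially small. For $C(v)=e^{\theta v}$, independence gives $G=\tilde G$, and \eqref{eq:ce} is exact for every $N$.
\end{remark}

\subsection{Asymptotic Analysis}\label{sec:asym}

In this subsection $T$ is fixed. We first record the leading constant for a population with limiting statistics.

\begin{corollary}[Power costs]\label{cor:power}
Let $C(v)=v^d$ with $d>1$. Suppose that the empirical law of the users' profiles converges weakly to the law $\mathcal D$ of $(P_t(m))_{t,m}$. Put $\bar y_t=\E_{\mathcal D}\sum_mS(m)P_t(m)$. Then
\[
\lim_{N\to\infty}\frac{\Delta C(N)}{N^d}=\min_{\alpha\in[0,d\bar S^{d-1}]^T}\frac1T\sum_t\Big[\bar y_t^{\,d}+(d-1)\Big(\frac{\alpha_t}d\Big)^{\frac d{d-1}}-\E_{\mathcal D}\sum_mS(m)\min\{\alpha_tP_t(m),\alpha_{t-1}\}\Big].
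\]
\end{corollary}

\begin{proof}
Since $\Var Y_t=O(N)$, we have $\E C(Y_t)=(\E Y_t)^d+O(N^{d-1/2})$, uniformly in $x$. For $v=\E Y_t/N$, write
\[
v^d=\max_{0\le\alpha_t\le d\bar S^{d-1}}\big\{\alpha_tv-(d-1)(\alpha_t/d)^{d/(d-1)}\big\}.
\]
Exchange the minimum over $x$ with the maximum over $\alpha$. The coordinate $x=x_{n,t}(m)$ then contributes $N^{-1}[\alpha_tP_{n,t}(m)(S(m)-x)+\alpha_{t-1}x]$, which is least at an endpoint. The resulting averages over users are equi-Lipschitz in $\alpha$, so they converge uniformly.
\end{proof}

The limit above can be zero. The next result gives the order in every case. Let $H_t(u)$ be the largest value of $\sum_{n,m}g_{n,t}(m)x_{n,t}(m)$ subject to $u_t\le u$. It is found by serving the active triples in decreasing order of margin.

\begin{corollary}[Order of the reduction]\label{cor:order}
Let $C$ be regular with $a(v)=O(1/v)$. For large $N$, uniformly over the profiles satisfying \eqref{eq:load},
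\[
\Delta C(N)\asymp\sum_t\max_{u\ge0}\big[H_t(u)-C''(N)u^2\big].
\]
If there are $h$ active triples and $h^2C''(N)=o(\Delta^{\rm up})$, then $\Delta C(N)\sim\Delta^{\rm up}$.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:order}.
\end{proof}

\begin{remark}
If the $h$ positive margins are all of order $g$, the corollary gives
\[
\Delta C(N)\asymp\min\{hg,\ g^2/C''(N)\}.
\]
The scaling laws of \cite[Thms.~2 and 3]{TEG}, for these costs, are the case $g\asymp C'(N)$.
\end{remark}

\section{Illustrating Examples}\label{sec:ex}

Throughout this section $T=2$. In Examples~\ref{ex:quad}--\ref{ex:osc} there is one item, of size $1$, which each user requests with probability $p_t$ in slot $t$.

\subsection{The Number of Active Users}

\begin{example}\label{ex:quad}
Let $C(v)=v^2$ and $0<p_0\le p_1^2<1$. All $N$ users are active in slot $1$. Optimizing a common download for that slot satisfies the optimality conditions, and gives
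\[
\Delta C(N)=\frac{[N^2(p_1^2-p_0)+Np_1(1-p_1)]^2}{2[N^2(1+p_1^2)+Np_1(1-p_1)]}.
\]
Fix $p_1$ and take $p_1^2-p_0=N^{-\beta}$ with $0<\beta<1$. Then $\Delta C(N)\asymp N^{2-2\beta}$. Every exponent in $(0,2)$ thus occurs with $h(N)=N$.
\end{example}

\begin{example}
Let $C(v)=e^v$ and fix $0<p_0<p_1<1$, so that $\lambda_t=(1+(e-1)p_t)^N$. For large $N$, all users are active in slot $1$, and their margins exceed $\lambda_0$ by an exponential factor. Sending each user $N^{-1/2}$ makes the two slot costs $\lambda_0e^{\sqrt N}$ and $\lambda_1e^{-\Theta(\sqrt N)}$. Hence $\Delta C(N)\sim\lambda_1/2$. This is not $\Theta(NC'(\gamma N))$ for any $\gamma$, so the form with a single constant $\gamma$ stated in \cite[Cor.~2]{TEG} fails for exponential costs.
\end{example}

\subsection{The Range of the Multiplicative Law}

The last two examples use one observation. Fix $N$. Suppose that the users are identical in slot $1$, that one item has margin $g\downarrow0$ there, and that all other margins stay below a negative constant. The best common download of that item tends to $0$. By continuity of the gradient, it is then optimal among all allocations. The same holds for $\tilde G$, which has the same gradient at $0$. Taylor's formula gives
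\begin{equation}\label{eq:ratio}
\tilde\Delta/\Delta C(N)\to F/\tilde F\qquad(g\downarrow0).
\end{equation}
Here, with $K$ the number of requests for that item in slot $1$ and $\pi$ its common value of $\pi_{n,1}$,
\[
F=N^2\E C''(L_0)+\E[K^2C''(L_1)],\qquad\tilde F=\lambda_0\theta_0N^2+\lambda_1\theta_1\big[N^2\pi^2+N\pi(1-\pi)\big].
\]

\begin{example}[Regularity is needed]\label{ex:osc}
Let $C''$ be smooth, positive and $1$-periodic with mean $2$, and let $C'(0)=0$. Then $C'(v)=2v$ at the integers, so the prices and margins are those of the quadratic cost. Take $N\equiv2\pmod4$, $p_1=1/2$ and $p_0\uparrow(N+1)/(4N)$, which makes $g\downarrow0$.

The loads are integers, while $y_0$ and $y_1$ are within $O(1/N)$ of half-integers. Hence $F\sim\frac54N^2C''(0)$ and $\tilde F\sim\frac54N^2C''(1/2)$. The ratio \eqref{eq:ratio} tends to $C''(0)/C''(1/2)$, which can be any positive number.
\end{example}

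\begin{example}[The growth range is sharp]\label{ex:fact}
Let $a(v)=\kappa\log(2+v)$ with any $\kappa>0$. Then $\log C(v)\sim\kappa v\log v$, and Assumption~\ref{as:reg} holds except that $va'(v)\to\kappa$. Take two items, of sizes $S$ and $2S$, with $\kappa S\ge40$. In slot $1$ each user requests the larger item with probability $p$, and the smaller one otherwise.

Weight the law of the number $K$ of large requests by $C'(L_1)$:
\[
Q(k)\propto\binom Nk\Big(\frac p{1-p}\Big)^kC'(S(N+k)).
\]
Choose $p$ so that $\E_QK=2N/3$. For large $N$, the second difference of $\log Q$ is at least
\[
\frac{\kappa S}{3N}-\frac1k-\frac1{N-k},
\]
which is positive on $[N/2,9N/10]$. With $j=\lceil N/10\rceil$, it follows that $2Q(k)\le Q(k-j)+Q(k+j)$ whenever $|k-2N/3|<N/20$. This window therefore has mass at most $1/3$, and $\Var_QK\ge N^2/600$.

Slot $0$ has the same profile, except that user $1$ is silent with probability $q$. As $q$ runs from $0$ to $1$, the price $\lambda_0$ falls from $\lambda_1$ to at most $2^{-40}\lambda_1$. We can thus make $g=\frac23\lambda_1-\lambda_0$ positive and arbitrarily small, and the other margins are then negative.

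At all possible loads, $a\sim\kappa\log N$. So $F$ and $\tilde F$ have the same leading terms, except that $F$ contains $\E_QK^2$ where $\tilde F$ contains $(\E_QK)^2$. By \eqref{eq:ratio}, $\tilde\Delta/\Delta C(N)$ stays above a constant greater than $1$.
\end{example}

\section{Conclusion}

We have replaced the order bounds of \cite{TEG} by two asymptotic laws. The additive law holds for every convex cost. The multiplicative law holds for regular costs, needs no condition on the active users, and comes with an asymptotically optimal policy. It is false for general smooth convex costs, and it is false at the growth rate $e^{\kappa v\log v}$. For costs outside Assumption~\ref{as:reg} we prove only the additive law, which says little when $C$ grows fast. As in \cite[Sec.~IV]{TEG}, the allocations are static and the profile is given. We have not treated dynamic policies or demand shaping.

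\appendices

\section{Proof of Theorem~\ref{th:main}: Preliminaries}\label{app:prep}

Fix $\rho$ with $\rho^3=1-\epsilon$, a slot $t$ and an allocation $x$. We drop the index $t$.

Let $P$ be the law of the requests, let $Q\propto C'(L)P$, and let $\pi$ be the product of the one-user marginals of $Q$. A variable is \emph{additive} if it is a constant plus a sum of one-user terms. Additive variables have the same mean under $Q$ and $\pi$. For a product law $\nu$ and an additive $H$, let $\nu^H$ be the product law proportional to $e^H\nu$.

Put $Z=u_{t+1}-X_t$ and
\[
Y_s=L+sZ,\qquad f(s)=\E C(Y_s),\qquad z(s)=\theta^{-1}\log\E_\pi e^{s\theta Z},\qquad\tilde f(s)=wC(y+z(s)).
\]
Then $z(s)=su_{t+1}-e_t(sx)$, and $f,\tilde f$ are convex on $[0,1]$. Let $(f_1,f_2)$ be $(f,\tilde f)$ in either order. We shall prove
\begin{equation}\label{eq:goal}
f_1(\rho^3)-f_1(0)\le\rho^3\,[f_2(1)-f_2(0)].
\end{equation}
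Summing \eqref{eq:goal} over the slots gives \eqref{eq:main}.

From now on $s\in[0,\rho]$, so that $(1-\rho)L\le Y_s\le\bar SN$. All constants and all $o(\cdot)$ terms depend only on $C$, the sizes, $\ell$ and $\rho$, and $N$ is large. Set
\[
\ell'=\ell\check S/\hat S,\quad\gamma=(1-\rho)\ell',\quad\cI=[\gamma N/2,\bar SN],\quad\eta=N\sup_{\cI}|a'|,\quad\delta=\eta+N^{-1/2}.
\]
Since $C'$ increases, $y=\E_QL\ge\E L\ge\ell N$. Jensen's inequality gives $y+z(s)\ge\E_\pi Y_s\ge(1-\rho)y$, so $y+z(s)\in\cI$. Assumption~\ref{as:reg} gives
\[
\delta\to0,\qquad\eta=O(\theta),\qquad\theta=o(\log N),\qquad a\asymp\theta\ \text{ and }\ a=\theta+O(\eta)\ \text{ on }\cI.
\]

\begin{lemma}\label{lem:tilt}
Let $\nu$ be a product law and let $U,H,D$ be additive.
\begin{enumerate}
\item[(a)] If a product law $\nu'$ has one-user likelihood ratios in $[e^{-\beta},e^\beta]$ with respect to $\nu$, then $\Var_{\nu'}U$ and $\Var_\nu U$ agree within a factor $e^\beta$.
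\item[(b)] If each one-user term of $H$ ranges over an interval of length $\beta$, then
\[
|\E_{\nu^H}U-\E_\nu U|\le e^\beta\sqrt{\Var_\nu U\,\Var_\nu H}\le\beta e^\beta\sqrt{N\Var_\nu U}.
\]
\item[(c)] If $\E_\nu D=0$ and each one-user term of $D$ ranges over an interval of length $\hat S$, then
\[
\E_\nu\big[U^2e^{D^2/(\hat S^2N)}\big]=O(\E_\nu U^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write each one-user variance as a minimum of mean squared deviations. For (b), the difference of means is $\int_0^1\operatorname{Cov}_{\nu^{rH}}(U,H)\,dr$; apply Cauchy--Schwarz and (a).

For (c), let $\xi$ be standard normal and $\tau=\sqrt2\,\xi/(\hat S\sqrt N)$. Then $e^{D^2/(\hat S^2N)}=\E_\xi e^{\tau D}$. Hoeffding's lemma \cite{Hoe} gives $\E_\nu e^{\tau D}\le e^{\xi^2/4}$. Parts (a) and (b) give
\[
\E_{\nu^{\tau D}}U^2\le(2+4\xi^2)e^{3|\xi|}\,\E_\nu U^2 .
\]
The product of these two bounds is integrable in $\xi$.
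\end{proof}

The next lemma says that $C'$ and $C''$ are nearly exponential on the scale of the load's fluctuations.

\begin{lemma}\label{lem:weight}
Let $\mu\in[3\gamma N/4,\bar SN]$ and $\vartheta=a(\mu)$. For $j=1,2$ put
\[
W_j(v)=\frac{C^{(j)}(v)}{C^{(j)}(\mu)}e^{-\vartheta(v-\mu)},\qquad\cE(v)=e^{(v-\mu)^2/(\hat S^2N)}.
\]
On $[0,\bar SN]$ we have $W_j\le e^{o(N)}$ and $W_j-1=O(\delta\cE)$. On $\cI$ we also have
\[
W_j\ge e^{-o(N)},\qquad W_1'=O(\delta N^{-1/2}\cE),\qquad W_1''=O(\delta N^{-1}\cE).
\]
\end{lemma}

\begin{proof}
Let $v\in\cI$ and $D=v-\mu$. Then
\[
|a(v)-\vartheta|\le\frac{\eta|D|}N,\qquad|\log W_1|\le\frac{\eta D^2}{2N},\qquad\log\frac{W_2}{W_1}=O\Big(\frac{|D|}N\Big).
\]
Also $W_1'=(a-\vartheta)W_1$ and $W_1''=(a'+(a-\vartheta)^2)W_1$. These facts give all the claims on $\cI$.

Fix $v_0$ beyond which $a>0$ and $|va'|=O(a)$. For $v_0\le v\le\mu$,
\[
|\log W_1(v)|\le\int_{v_0}^\mu r|a'(r)|\,dr=o(N),\qquad W_2/W_1\le N^{O(1)}.
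\]
On $[0,v_0]$ we have $W_j\le N^{O(1)}W_j(v_0)$, because $C'$ and $C''$ are bounded there and $\vartheta=o(\log N)$. Thus $W_j\le e^{o(N)}$ below $\cI$. In that region $\cE\ge e^{cN}$ for some $c>0$, which gives the remaining claim.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: The Case $\theta\le1$}\label{app:small}

\emph{\textbf{Step 1: Saddle point.}} A nonnegative tilt by $Y_s$ raises its mean, which is at least $\gamma N$ under $P$. So the continuous map $\vartheta\mapsto a(\E_{P^{\vartheta Y_s}}Y_s)$ sends $[0,2]$ into itself. Choose a fixed point $\vartheta_s$, and put
\[
\nu_s=P^{\vartheta_sY_s},\qquad\mu_s=\E_{\nu_s}Y_s,\qquad A_s=\E e^{\vartheta_s(Y_s-\mu_s)}.
\]
For additive $U$, $j\in\{1,2\}$ and $k\in\{0,1,2\}$, Lemma~\ref{lem:weight}, Lemma~\ref{lem:tilt}(c) and Cauchy--Schwarz give
\begin{equation}\label{eq:lap}
\E[C^{(j)}(Y_s)U^k]=A_sC^{(j)}(\mu_s)\big\{\E_{\nu_s}U^k+O(\delta)(\E_{\nu_s}U^2)^{k/2}\big\}.
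\end{equation}

Take $s=0$ and $j=1$. With $k=2$ and $U$ the indicator of one choice of one user, \eqref{eq:lap} shows that $\pi$ and $\nu_0$ have one-user likelihood ratios $1+O(\delta)$. With $k=1$ and $U$ centered, it shows that every additive $U$ satisfies
\begin{equation}\label{eq:mean}
\E_\pi U-\E_{\nu_0}U=O\big(\delta\sqrt{\Var_{\nu_0}U}\big).
\end{equation}
In particular $y-\mu_0=O(\delta\sqrt N)$, and so $\vartheta_0=\theta(1+O(\delta))$.

\emph{\textbf{Step 2: Tracking.}} Define
\[
\Lambda(s)=\E C'(Y_s),\qquad r=f'/\Lambda,\qquad\tilde\Lambda(s)=wC'(y+z(s)),\qquad\tilde r=z'.
\]
Then $\tilde f'=\tilde\Lambda\tilde r$, $\Lambda(0)=\tilde\Lambda(0)=\lambda$ and $r(0)=\tilde r(0)$. Let $\tilde\nu_s=\pi^{s\theta Z}$, $V_s=\Var_{\tilde\nu_s}Z$ and $V=V_0$. We have $\tilde r=\E_{\tilde\nu_s}Z$, $\tilde r'=\theta V_s$, and $V_s\asymp V=O(N)$. Put
\[
B_s=|\tilde r(0)|+\sqrt V+s\theta V,
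\]
so that $\tilde r(s)$ and $z(s)$ are $O(B_s)$. We claim that
\begin{equation}\label{eq:track}
r-\tilde r=O(\delta B_s),\qquad\log\frac\Lambda{\tilde\Lambda}=O(\delta s\theta B_s),\qquad\frac{f''}\Lambda-\frac{\tilde f''}{\tilde\Lambda}=O(\delta\theta B_s^2).
\end{equation}

Introduce $\hat\nu_s=P^{\vartheta_0Y_s}=\nu_0^{s\vartheta_0Z}$. Since $|\vartheta_s-\vartheta_0|\le\eta|\mu_s-\mu_0|/N=O(\delta)$, the laws $\nu_s,\hat\nu_s,\tilde\nu_s$ have one-user likelihood ratios $1+O(\delta)$. By Lemma~\ref{lem:tilt}(a), $Z$ has variance $(1+O(\delta))V_s$ under each of them. Hence
\[
\frac d{ds}\E_{\hat\nu_s}Z=(1+O(\delta))\tilde r'(s).
\]
Together with \eqref{eq:mean}, this gives $\E_{\hat\nu_s}Z=\tilde r(s)+O(\delta B_s)$.

By Lemma~\ref{lem:tilt}(b),
\begin{align*}
|\mu_s-\mu_0|&\le|\E_{\nu_s}Y_s-\E_{\hat\nu_s}Y_s|+|\E_{\hat\nu_s}L-\E_{\nu_0}L|+|\E_{\hat\nu_s}Z|\\
&=O\big(\eta|\mu_s-\mu_0|+s\theta\sqrt{NV}+B_s\big).
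\end{align*}
The first term can be absorbed on the left. Another application of the lemma gives
\[
\E_{\nu_s}Z-\E_{\hat\nu_s}Z=O\big(\eta|\mu_s-\mu_0|\sqrt{V/N}\big)=O(\delta B_s).
\]
Therefore
\begin{equation}\label{eq:mom}
\E_{\nu_s}Z=\tilde r+O(\delta B_s),\qquad\E_{\nu_s}Z^2=\tilde r^2+V_s+O(\delta B_s^2).
\end{equation}

Next, Lemma~\ref{lem:tilt}(b) and \eqref{eq:mean} show that both $\mu_s$ and $y+z(s)$ equal $\E Y_s+O(\theta N+\delta\sqrt N)$. As $\eta\le\delta$ and $\eta=O(\theta)$, we obtain $\vartheta_s=a(y+z)+O(\delta\theta)$. Now \eqref{eq:lap} and \eqref{eq:mom} give the first part of \eqref{eq:track}, as well as
\[
\frac{\Lambda'}\Lambda=a(y+z)\tilde r+O(\delta\theta B_s),\qquad\frac{f''}\Lambda=a(y+z)(\tilde r^2+V_s)+O(\delta\theta B_s^2).
\]
On the other hand,
\[
\frac{\tilde\Lambda'}{\tilde\Lambda}=a(y+z)\tilde r,\qquad\frac{\tilde f''}{\tilde\Lambda}=a(y+z)\tilde r^2+\theta V_s .
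\]
Integration gives the second part of \eqref{eq:track}. The third follows from
\[
|a(y+z)-\theta|V_s=O(\eta B_sV/N)=O(\theta B_s^2/\sqrt N).
\]

\emph{\textbf{Step 3: Comparison.}} We show that
\begin{equation}\label{eq:der}
f_1'(\rho\sigma)\le f_2'(\sigma)\qquad(0<\sigma\le\rho).
\end{equation}
Write $f_i'=\Lambda_ir_i$ and $b=B_\sigma$. Let $R\ge4$ be a constant, chosen below.

\emph{Suppose that $\sigma\theta b>R$.} Then $\sqrt V\le b/2$, since otherwise $\sigma\theta V>Rb/4\ge b$. Let $\alpha$ be the larger value of $|\tilde r|$ at the two ends of a subinterval of $[0,\sigma]$ of length $(1-\rho)\sigma/2$. As $\tilde r'\asymp\theta V$, we get $\sigma\theta V=O(\alpha)$, and then $|\tilde r(0)|=O(\alpha)$. Hence $\alpha\ge4cb$, for a constant $c>0$ that does not depend on $R$.

Let $\bar\sigma$ be the midpoint of $[\rho\sigma,\sigma]$. Recall that $\tilde r$ is nondecreasing and that $a\asymp\theta$ on $\cI$. There are three cases.
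\begin{itemize}
\item If $\tilde r(\rho\sigma)\ge-cb$, then $\tilde r(\bar\sigma)\ge4cb$, so $z(\sigma)-z(\rho\sigma)\ge\frac32(1-\rho)c\sigma b$. By \eqref{eq:track}, $\Lambda_2(\sigma)\ge e^{c'R}\Lambda_1(\rho\sigma)$, with $c'>0$ independent of $R$. Moreover $r_2(\sigma)\ge3cb$ and $r_1(\rho\sigma)=O(b)$.
\item If $\tilde r(\sigma)\le cb$, then $\tilde r(\bar\sigma)\le-4cb$. In the same way, $\Lambda_1(\rho\sigma)\ge e^{c'R}\Lambda_2(\sigma)$, $r_1(\rho\sigma)\le-3cb$ and $r_2(\sigma)=O(b)$.
\item Otherwise, \eqref{eq:track} gives $r_1(\rho\sigma)<0<r_2(\sigma)$.
\end{itemize}
Fixing $R$ large enough gives \eqref{eq:der} in all three cases.

\emph{Suppose that $\sigma\theta b\le R$.} Constants may now depend on $R$. On $[0,\sigma]$ we have $\tilde\Lambda\asymp\lambda$ and $\Lambda=\tilde\Lambda(1+O(\delta))$. Since $\sigma\theta V\le R\sqrt V$, we also have $\tilde r^2+V\asymp b^2$. Thus
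\[
\tilde f''\asymp\lambda\theta b^2,\qquad f''-\tilde f''=O(\delta\lambda\theta b^2).
\]
As $f'(0)=\tilde f'(0)$, the two first derivatives differ by $O(\delta\sigma\lambda\theta b^2)$ on $[0,\sigma]$. But $\tilde f'(\sigma)-\tilde f'(\rho\sigma)\asymp\sigma\lambda\theta b^2$. So \eqref{eq:der} holds for large $N$.

Finally, integrate \eqref{eq:der} over $[0,\rho]$ and use convexity:
\[
\frac{f_1(\rho^3)-f_1(0)}{\rho^3}\le\frac{f_1(\rho^2)-f_1(0)}{\rho^2}\le\frac{f_2(\rho)-f_2(0)}\rho\le f_2(1)-f_2(0).
\]
This is \eqref{eq:goal}.\hfill$\square$

\section{Proof of Theorem~\ref{th:main}: The Case $\theta>1$}\label{app:large}

Choose $\theta_\pm=\theta\pm O(\delta)$ so that $\theta_-+\delta\le a\le\theta_+-\delta$ on $\cI$. Define
\[
k(\tau)=\log\E_Qe^{\tau Z},\quad\tilde k(\tau)=\log\E_\pi e^{\tau Z},\quad J(\tau)=\frac{e^{k(\tau)}-1}\tau,\quad\tilde J(\tau)=\frac{e^{\tilde k(\tau)}-1}\tau .
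\]
By convexity, $J$, $\tilde J$ and $\tilde k(\tau)/\tau$ are nondecreasing for $\tau>0$.

We shall use the following fact. Tilt $P$ by one-user terms that are nonnegative and vanish when the user is silent. No user's probability of making a request decreases, so the mean of $L$ remains at least $\ell'N$.

\emph{\textbf{Step 1: Passing to an exponential cost.}} We claim that, for $0<s\le\rho$,
\begin{equation}\label{eq:sand}
J(s\theta_-)\le\frac{f(s)-f(0)}{\lambda s}\le J(s\theta_+),\qquad\tilde J(s\theta_-)\le\frac{\tilde f(s)-\tilde f(0)}{\lambda s}\le\tilde J(s\theta_+).
\end{equation}
The function $\phi_\vartheta(\zeta)=\int_0^\zeta e^{\vartheta v}dv$ is nondecreasing in $\vartheta$. If $v$ and $v+\zeta$ lie in $\cI$, then
\begin{equation}\label{eq:point}
\phi_{\theta_-+\delta}(\zeta)\le\frac{C(v+\zeta)-C(v)}{C'(v)}\le\phi_{\theta_+-\delta}(\zeta).
\end{equation}
Take $v=y$ and $\zeta=z(s)=\tilde k(s\theta)/\theta$. The monotonicity of $\tilde k(\tau)/\tau$ then gives the second half of \eqref{eq:sand}.

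For the first half, put $\zeta=sZ$ and
\[
\Theta=C'(y)e^{\theta(L-y)}\zeta^2(1+e^{\theta\zeta}).
\]
We must take expectations in
\begin{equation}\label{eq:three}
C'(L)\phi_{\theta_-}(\zeta)\le C(L+\zeta)-C(L)\le C'(L)\phi_{\theta_+}(\zeta),
\end{equation}
which may fail when $L$ is small. For $\vartheta\in[\theta_-,\theta_+]$ we have
\[
\partial_\vartheta\phi_\vartheta(\zeta)=\int_0^\zeta ve^{\vartheta v}dv\ge e^{-o(N)}\zeta^2(1+e^{\theta\zeta}).
\]
To see this, keep only the last $1/N$ of the interval of integration if $\zeta>0$, and the first $1/N$ if $\zeta<0$.

Now use Lemma~\ref{lem:weight} with $\mu=y$. On $\{L\ge\ell'N/2\}$, \eqref{eq:point} shows that both inequalities in \eqref{eq:three} hold with a surplus of at least $e^{-o(N)}\Theta$. On $\{L<\ell'N/2\}$, Taylor's formula puts all three members of \eqref{eq:three} within $e^{o(N)}\Theta$ of $C'(L)\zeta$.

The mean of $L$ is at least $\ell'N$ under both $P^{\theta L}$ and $P^{\theta Y_s}$. Lemma~\ref{lem:tilt}(c), applied under these two laws, gives
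\[
\E[\Theta;\,L<\ell'N/2]\le e^{-cN}\E\Theta
\]
for some $c>0$. The surplus therefore outweighs the deficit. So \eqref{eq:three} holds in expectation, which proves \eqref{eq:sand}.

\emph{\textbf{Step 2: Two users are nearly independent.}} Let $0<\tau\le\theta_-$, and let $X^{(n)}$ be the term of user $n$ in $X$. Put $h_n=e^{-\tau X^{(n)}}$ and $Q_i\propto h_1\cdots h_iQ$, with $Q_0=Q$. We claim that, under $Q_{i-1}$, the joint law of users $i$ and $n>i$ has density $1+O(\delta/N)$ with respect to the product of its marginals.

Let $L'$ be the load of the other $N-2$ users, and let $P'\propto h_1\cdots h_{i-1}P$. The joint law in question is the pair's law under $P$, weighted by $\chi(v+v')$. Here $v,v'\in[0,\hat S]$ are the two requested sizes and $\chi(v)=\E_{P'}C'(L'+v)$.

For $\vartheta\in[\theta_-,\theta_+]$, the mean $\mu$ of $L'$ under $\nu=(P')^{\vartheta L'}$ is at least $\ell'N-2\hat S$, because $\vartheta\ge\tau$. So we can choose $\vartheta$ in this interval with $\vartheta=a(\mu)$. Then $\chi(v)\propto e^{\vartheta v}\omega(v)$, where $\omega(v)=\E_\nu W_1(L'+v)$.

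A bounded shift changes $\cE$ by a bounded factor, and $\E_\nu\cE(L')=O(1)$. By Lemma~\ref{lem:weight}, $\omega=1+O(\delta)$, its first differences are $O(\delta/\sqrt N)$, and its second differences are $O(\delta/N)$. In the last two estimates, the event $L'\notin\cI$ contributes at most $e^{o(N)-cN}$. Hence
\begin{align*}
\omega(v+v')\omega(0)-\omega(v)\omega(v')={}&\omega(0)\big[\omega(v+v')-\omega(v)-\omega(v')+\omega(0)\big]\\
&-[\omega(v)-\omega(0)][\omega(v')-\omega(0)]=O(\delta/N).
\end{align*}
Thus $\chi(v+v')=(1+O(\delta/N))\chi(v)\chi(v')/\chi(0)$, which proves the claim.

\emph{\textbf{Step 3: Passing to the product law.}} Let $d_n(\tau)=\E_\pi|h_n-\E_\pi h_n|/\E_\pi h_n$. This is the $L^1$ distance between the marginal $\pi_n$ and its tilt by $h_n$. Telescoping twice gives
\[
k(\tau)-\tilde k(\tau)=\sum_{i<n}\log\frac{\E_{Q_{i-1}}[h_ih_n]}{\E_{Q_{i-1}}h_i\ \E_{Q_{i-1}}h_n}.
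\]
By Step 2, passing from $Q_{i-1}$ to $Q_i$ changes the marginal of each later user by a factor $1+O(\delta/N)$. So the marginals of users $i$ and $n$ under $Q_{i-1}$ are within a factor $1+O(\delta)$ of $\pi_i$ and $\pi_n$. Centering $h_i$ and $h_n$ and using Step 2 again, we find that the term $(i,n)$ is $O(\delta d_id_n/N)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dob}
k(\tau)-\tilde k(\tau)=O(\delta)\sum_nd_n(\tau)^2 .
\end{equation}

Let $\pi_n^\tau$ be the tilt of $\pi_n$ by $e^{-\tau X^{(n)}}$, and let $\mathrm{KL}$ denote relative entropy. Direct calculation gives
\[
\rho\tilde k(\tau)-\tilde k(\rho\tau)=\sum_n\big[\rho\,\mathrm{KL}(\pi_n^{\rho\tau}\|\pi_n^\tau)+(1-\rho)\,\mathrm{KL}(\pi_n^{\rho\tau}\|\pi_n)\big].
\]
By Pinsker's inequality and the triangle inequality, this is at least $c\sum_n[d_n(\tau)^2+d_n(\rho\tau)^2]$ for some $c>0$. It therefore absorbs the errors in \eqref{eq:dob} at $\tau$ and at $\rho\tau$. We obtain $k(\rho\tau)\le\rho\tilde k(\tau)$ and $\tilde k(\rho\tau)\le\rho k(\tau)$. Since $e^{\rho v}-1\le\rho(e^v-1)$, it follows that
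\[
J(\rho\tau)\le\tilde J(\tau),\qquad\tilde J(\rho\tau)\le J(\tau).
\]

Let $J_1,J_2$ correspond to $f_1,f_2$. As $\rho\theta_+\le\theta_-$, these inequalities and \eqref{eq:sand} give
\[
\frac{f_1(\rho^3)-f_1(0)}{\lambda\rho^3}\le J_1(\rho^2\theta_-)\le J_2(\rho\theta_-)\le\frac{f_2(\rho)-f_2(0)}{\lambda\rho}\le\frac{f_2(1)-f_2(0)}\lambda .
\]
This is \eqref{eq:goal}.\hfill$\square$

\section{Proof of Corollary~\ref{cor:order}}\label{app:order}

Here $\theta_t=O(1/N)$. So in \eqref{eq:lap}, both $A_s$ and the density of $\nu_s$ with respect to $P$ are of order $1$. Also $C''(\mu_s)\asymp C''(N)$, because $(\log C'')'=a+a'/a=O(1/v)$. Hence $f_t''(s)\asymp C''(N)\E Z_t^2$ for $s\le\rho$. Since $0\le X_t\le u_t$,
\[
(u_{t+1}-u_t)_+^2\le\E Z_t^2\le u_t^2+u_{t+1}^2 .
\]
Taylor's formula and $f_t''\ge0$ now give constants $c_1,c_2>0$ such that
\begin{align}
TG(\rho x)&\ge\rho\langle g,x\rangle-c_1C''(N)\sum_tu_t^2,\label{eq:low}\\
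TG(x)&\le\langle g,x\rangle-c_2C''(N)\sum_t(u_{t+1}-u_t)_+^2.\label{eq:up}
\end{align}

Some optimal allocation has $\min_tu_t=0$. Indeed, suppose that an optimum has all $u_t>0$. Whenever $x_{n,t}(m)>0$, optimality gives
\[
\E C'(Y_{t-1})\le\E[\I_{n,t}(m)C'(Y_t)]\le\E C'(Y_t).
\]
Going around the cycle shows that these are equalities. As $Y_t\ge u_{t+1}>0$, we have $C'(Y_t)>0$. So every item that is sent is requested almost surely, and $X_t=u_t$. Lowering every volume by $\min_tu_t$ then leaves each $Y_t$ unchanged.

For such an optimum, $\sum_tu_t^2\le T^2\sum_t(u_{t+1}-u_t)_+^2$. Put $\Gamma(\alpha)=\sum_t\max_u[H_t(u)-\alpha u^2]$. By \eqref{eq:low} and \eqref{eq:up},
\[
\rho\,\Gamma\big(c_1C''(N)/\rho\big)\le T\Delta C(N)\le\Gamma\big(c_2C''(N)/T^2\big).
\]
Scaling an allocation shows that $\Gamma(\alpha)/\beta\le\Gamma(\beta\alpha)\le\Gamma(\alpha)$ for $\beta\ge1$. This proves the first assertion.

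For the second, apply \eqref{eq:low} with $x_{n,t}(m)=S(m)$ on the active triples and $0$ elsewhere. Then $\langle g,x\rangle=T\Delta^{\rm up}$ and $\sum_tu_t^2\le\hat S^2h^2$. Let $N\to\infty$, and then let $\rho\to1$.\hfill$\square$

\end{document}
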